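\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\sinel}{s_{\rm in}}
\newcommand{\qcd}{{\rm QCD}}

\title{\bf A Unitary Dual-Resonance Model of the Pion and Kaon
Form Factors with QCD Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruch, Khodjamirian and K\"uhn described the timelike pion form factor by an
infinite series of resonances with equidistant squared masses and widths
proportional to the masses. Their ansatz is not unitary and only approximates
the QCD limit. We show that no unitary model with finitely many channels and
polynomially bounded amplitudes can have this spectrum. We then construct a
model with infinitely many channels that has it asymptotically, and sum the
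mixing of all resonances in closed form. The model is analytic, correctly
normalized and exactly unitary. It reproduces the perturbative pion and kaon
form factors and the ratio $R$ at any given order, including all logarithms,
up to power corrections, both at spacelike and at timelike momenta. Any
low-energy model from a wide class, which includes Omn\`es and coupled-channel
representations, is recovered to arbitrary accuracy on bounded energy ranges.
The results are analytical; no fit is performed.
\end{abstract}

\section{Introduction}

The pion and kaon electromagnetic (e.m.) form factors above 1~GeV enter the
hadronic vacuum polarization and the spectra of $\tau$ decays. A representation
valid at all energies has to connect the $\rho$ region, which is governed by
unitarity, with a region of overlapping resonances and finally with the
perturbative limit $F_\pi\sim\alpha_s(Q^2)/Q^2$, where $Q^2=-s$ \cite{ERBL}.

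Bruch, Khodjamirian and K\"uhn \cite{BKK}, building on \cite{Dom}, proposed for
this purpose a sum of Breit-Wigner terms. The lowest ones are fitted, and the
infinite tail has
\begin{equation}
m_n^2=m_0^2+n/\alpha',\qquad \Gamma_n=\gamma m_n ,
\label{spectrum}
\end{equation}
with $m_0=m_\rho$, $1/\alpha'=2m_\rho^2$ and $\gamma=0.2$. The model was
updated in \cite{CGK}. In it the mixing of the resonances is left unsolved and
unitarity is not imposed. Moreover, the underlying dual amplitude falls like a
fitted power of $Q^2$ instead of $\alpha_s/Q^2$.

These points have been addressed separately. Ruiz Arriola and Broniowski
\cite{RAB} obtained the QCD logarithms at spacelike $s$ from a tower of
zero-width states. More recently, the region between the known resonances and
perturbative QCD was modelled by a smooth Regge spectral density \cite{RSB}.
Neither construction provides a unitary $S$ matrix. Coupled-channel unitarity
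is exact in the two-potential approach of Hanhart \cite{Han}, whose most
complete application is that of Chanturia et al.\ \cite{Chan}. It has finitely
many channels and resonances and is aimed at the $\rho'$, $\rho''$ region.
Conformal parametrizations \cite{conf} also contain finitely many poles, and
the bootstrap of \cite{HK} imposes QCD information numerically at a finite
matching scale.

The purpose of this paper is to obtain the infinite spectrum (\ref{spectrum}),
exact unitarity and the QCD limit in one explicit model. To our knowledge this
has not been done before. Theorem~\ref{nogo} shows that adding further
resonances to a finite-channel model cannot achieve it. Theorem~\ref{main}, the
main result, gives a construction that does. We use three known ideas: the
two-potential summation \cite{Han}, the fractional power of $Q^2$ by which
Blok, Shifman and Zhang \cite{BSZ} gave widths to the poles of a two-point
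function, and the generation of logarithms by the residues of a tower
\cite{RAB}.

Section~2 specifies the QCD input and the low-energy part of the model.
Section~3 proves the restriction on finite-channel models. The tower is
introduced in Section~4, and the model is defined and analysed in Section~5.
Section~6 treats the kaon form factors, and Section~7 concludes.

\section{Unitarity and the low-energy part of the form factor}

We work with three flavours in the isospin limit and begin with the isovector
current. Let $h$ label the channels, with form factors $F_h$ and phase-space
factors $\sigma_h(s)\ge0$ that vanish below threshold. Let $t$ be the symmetric
matrix of reduced scattering amplitudes and $\Pi$ the current correlator.
On the upper edge of the cut, unitarity reads
\begin{equation}
t-\bar t=2i\,t\sigma\bar t,\qquad
F-\bar F=2i\,t\sigma\bar F,\qquad
\im\Pi=F^\dagger\sigma F=\frac{R}{12\pi},
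\label{unit}
\end{equation}
where $\sigma={\rm diag}(\sigma_h)$ and the bar is complex conjugation. For two
pions $\sigma_\pi=v_\pi^3/(48\pi)$ with $v_\pi=(1-4m_\pi^2/s)^{1/2}$. The first
relation makes $S=1+2i\sigma^{1/2}t\sigma^{1/2}$ unitary. The second gives
Watson's theorem in the elastic region.

Fix $\gamma>0$ and put
\begin{equation}
\theta=\arctan\gamma,\qquad \kappa=\frac{\pi}{\pi+\theta},\qquad
\hat s_n=m_n^2(1-i\gamma).
\end{equation}
For $\gamma=0.2$ one has $\kappa\simeq0.94$. The domain
\[
{\cal D}=\{\,|s|>s_1,\ |\arg(-s)|<\pi+2\theta\,\},
\]
with $s_1$ large, consists of the distant part of the physical sheet and two
adjoining sectors of the unphysical one. The upper edge of the cut is
$\arg(-s)=-\pi$, and $\hat s_n$ is always taken at $\arg(-s)=-\pi-\theta$.
We write $\Ot(|s|^a)$ for $O(|s|^a\log^q|s|)$ with some $q$, and similarly for
powers of the integers $n$ and $N$.

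At leading twist, perturbative QCD gives \cite{ERBL}
\begin{equation}
F_\pi^\qcd=\frac{8\pi\alpha_s(Q^2)f_\pi^2}{Q^2}
\Big[\big(1+a_2(Q^2)+a_4(Q^2)+\dots\big)^2+O(\alpha_s)\Big],
\label{Fqcd}
\end{equation}
with $f_\pi\simeq130$~MeV. By $F^\qcd$ and $\Pi^\qcd$ we mean the perturbative
expressions at any fixed order, with the running coupling and finitely many
Gegenbauer moments $a_k$. They are analytic in $\cal D$ and real for $s<0$, and
uniformly in $\cal D$
\begin{equation}
F^\qcd=\Ot(|s|^{-1}),\qquad
s\,\frac{d\Pi^\qcd}{ds}\to-\frac{R_\infty}{12\pi^2},
\label{input}
\end{equation}
where $R_\infty=3/2$ for the isovector current. The construction uses only
these properties.

The lowest resonances will be described by a unitary model with finitely many
channels, which we call the \emph{core}. Let $P$ be the set of the $r$ channels
whose QCD limit is to be imposed. For the pion alone, $r=1$. A core consists of
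a symmetric amplitude $t^0$, a matrix $\Phi(s)$ with one row per channel and
$r$ columns, and a vector $x_0\in\mathbb R^r$, subject to three conditions.
\begin{itemize}
\item[(C1)] $\Phi$ is analytic in the plane cut along $[s_0,\infty)$, where
$s_0>0$ is the lowest threshold. It is real for $s<s_0$ and continuous up to
the cut. On the real axis $\Phi$ and $\sigma$ are locally H\"older continuous.
The first two relations (\ref{unit}) hold for $t^0$ and each column of $\Phi$.
\item[(C2)] $\Phi$ continues analytically to $\cal D$, and $\sigma$ to the
sector $|s|>s_1$, $|\arg s|<2\theta$. There $\Phi=\Ot(|s|^{-1})$,
$\sigma=\Ot(|s|)$ and $\Phi_P^{-1}=\Ot(|s|)$, where $\Phi_P$ is the square
matrix formed by the rows in $P$.
\item[(C3)] The form factors of the core, $\Phi x_0$, take the required values
at $s=0$.
\end{itemize}
Thus the core falls like $1/s$ up to logarithms, but neither its coefficient
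nor its logarithms need agree with QCD. The bound on $\sigma$ admits channels
such as $\pi\omega$.

Since $\Phi=(1+2it^0\sigma)\bar\Phi$, the non-negative Hermitian matrix
$\Phi^\dagger\sigma\Phi=\bar\Phi^T(\sigma+2i\sigma t^0\sigma)\bar\Phi$ is
symmetric, hence real. Its dispersion integral
\begin{equation}
\Sigma(s)=\frac1\pi\int_{s_0}^\infty ds'\,
\frac{(\Phi^\dagger\sigma\Phi)(s')}{s'-s}
\end{equation}
is continuous up to the cut by (C1). At large $|s|$ it obeys
\begin{equation}
\Sigma(s)=\Ot(|s|^{-1}),\qquad |\arg(-s)|\le\pi+\tfrac32\theta .
\label{Sigma}
\end{equation}
Indeed, by (C2) the numerator continues to $|\arg s'|<2\theta$ and is
$\Ot(1/|s'|)$ there. For $-\frac32\theta\le\arg s\le\pi$ we turn the distant
part of the contour to the ray $\arg s'=-\frac74\theta$. On it
$|s'-s|\ge{\rm const}\,(|s'|+|s|)$, which gives (\ref{Sigma}) with one more
power of the logarithm. The remaining directions follow by reflection.

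We give two examples of cores. The first has a single channel and
\[
t^0=\frac{e^{i\delta}\sin\delta}{\sigma_\pi},\qquad
\Phi=\exp\Big[\frac s\pi\int_{4m_\pi^2}^\infty
\frac{\delta(s')\,ds'}{s'(s'-s)}\Big],\qquad x_0=1 .
\]
This is the Omn\`es representation \cite{Omnes}. The phase may be any H\"older
continuous function that vanishes at threshold and is analytic in $1/s$ at
large $s$, with $\delta(\infty)=\pi$. In particular, it may equal the measured
$P$-wave phase at low energies. The contour rotation above, applied to
$\delta-\pi$, gives
\begin{equation}
\Phi_P=\Phi_\infty/Q^2+\Ot(|s|^{-2}),\qquad
\Phi_\infty\ \mbox{real and invertible}.
\label{pure}
\end{equation}

The second example has several channels, with $\sigma_h$ analytic near
$s=\infty$ apart from at most a simple pole, and finitely many bare resonances.
Take a real symmetric mass matrix $\cal M$ and real coupling matrices $G$ and
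$H$, where $G$ has one column $G_h$ per channel and $H$ has $r$ columns. Put
\begin{gather*}
t^0=\eta\,G^TDG,\qquad \Phi=G^TDH,\\
D^{-1}={\cal M}-s-\sum_hG_hG_h^T\,\frac s\pi\int
\frac{\eta(s')\sigma_h(s')\,ds'}{s'(s'-s)} .
\end{gather*}
Here $\eta=s/(s+\mu^2)^k$, with $k=1$ or $2$ chosen so that $\eta\sigma_h$ is
bounded. Unitarity follows from $D-\bar D=2i\eta\,DG\sigma G^T\bar D$. There
are no complex poles, because $\im D^{-1}\le-\im s$ for $\im s>0$. If $D$ has
no real pole and $(G^TH)_P$ is invertible, then (C1), (C2) and (\ref{pure})
hold, and (C3) is a linear condition on $Hx_0$. This is the type of model used
in \cite{Chan}, apart from a background potential.

\section{Excited $\rho$ states in models with finitely many channels}

A meromorphic function is of \emph{bounded type} in
${\cal H}=\{\im s>0,\ |s|>s_1\}$ if it is a quotient of two bounded analytic
functions. Such functions form a field. It contains all polynomially bounded
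analytic functions. It also contains all analytic functions with positive
imaginary part, and therefore every finitely subtracted dispersion integral or
sum of real poles. Thus $K$-matrix and two-potential amplitudes built from
these ingredients with finitely many channels are of bounded type, even if they
contain infinitely many bare resonances.

\begin{theorem}\label{nogo}
Suppose that there are finitely many channels, that $F$ is analytic in
$\cal H$, and that the elements of $t\sigma$ are of bounded type there. Let
both extend continuously to a real interval above all thresholds, on which the
first two relations (\ref{unit}) hold. Then the poles $s_n$, $|s_n|>2s_1$, of
the continuation of $F$ through this interval into the lower half-plane satisfy
\begin{equation}
\sum_n\frac{|\im s_n|}{|s_n|^2}<\infty .
\label{blaschke}
\end{equation}
Conversely, any sequence $s_n\to\infty$ in the lower half-plane that obeys
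(\ref{blaschke}) is the set of resonance poles of an elastic $P$-wave $S$
matrix which is analytic off the real axis and bounded at large $|s|$.
\end{theorem}

\begin{proof}
On the interval, $\det(1+2it\sigma)=\det S$ has modulus one. Hence
$(1+2it\sigma)^{-1}$ exists as a matrix of bounded type. On the interval we
also have $\bar F=(1+2it\sigma)^{-1}F$. The continuation of $F$ to the lower
half-plane is therefore the complex conjugate of
$[(1+2it\sigma)^{-1}F](\bar s)$. It follows that the points $\bar s_n$ are
among the zeros of a bounded analytic function in $\cal H$ that does not vanish
identically. The map $\zeta=s+s_1^2/s$ takes $\cal H$ conformally onto the
upper half-plane. There such zeros obey the Blaschke condition
$\sum\im\zeta_n/(1+|\zeta_n|^2)<\infty$ \cite{Duren}. Since
$\im\zeta=(1-s_1^2/|s|^2)\im s$, this gives (\ref{blaschke}).

For the converse, $v=v_\pi(s)$ maps the plane cut along $s\le0$ and
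$s\ge4m_\pi^2$ onto $\im v>0$. The points $v_n=v(\bar s_n)$ tend to $1$, and
(\ref{blaschke}) says that $\sum\im v_n<\infty$. With
$k=\frac12(s-4m_\pi^2)^{1/2}$, $\im k\ge0$, take
\[
S=\Big(\frac{1-ibk}{1+ibk}\Big)^{j}\,
\prod_n\frac{|v_n|^2-v^2+2iv\im v_n}{|v_n|^2-v^2-2iv\im v_n}.
\]
The product is a convergent Blaschke product with zeros $v_n$ and $-\bar v_n$.
So $|S|=1$ on the physical cut, and the second-sheet function $1/S$ has the
required poles. The phase is odd in $k$. Its linear term cancels if
$jbm_\pi=2\sum\im v_n/|v_n|^2$, leaving the $P$-wave law $k^3$. For a large
integer $j$ we have $b<1/m_\pi$, and the pole of the first factor lies at
$s<0$.
\end{proof}

For $s_n=m_n^2-im_n\Gamma_n$ with bounded $\Gamma_n/m_n$, the criterion is
$\sum\Gamma_n/m_n^3<\infty$. For the spectrum (\ref{spectrum}) this sum
behaves like $\gamma\alpha'\sum1/n$ and diverges. \emph{No finite-channel model
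of bounded type has the dual-resonance spectrum.} The divergence is
logarithmic, so it is no objection to fits with a few resonances.
Product representations of $S$ matrices are classical \cite{vK}, and a related
tension between polynomial bounds and trajectories rising in angular momentum
was found by Khuri \cite{Khuri}. Theorem~\ref{nogo} concerns radial excitations
at fixed spin.

The way out is to use infinitely many channels. They are available, because at
any energy above the four-pion threshold the space of states with the quantum
numbers of the $\rho$ is infinite-dimensional.

\section{Propagators and couplings of the tower}

We give each bare resonance $n$ its own multihadron channel, orthogonal to the
others and to those of the core. These channels open at $\sinel\ge s_0$ with a
threshold law $(s-\sinel)^\nu$, $\nu>0$. For four pions, $\sinel=16m_\pi^2$ and
$\nu=9/2$. Define
\begin{equation}
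z(s)=\exp\Big[-\kappa s\int_{\sinel}^\infty ds'\,
\frac{(1-\sinel/s')^\nu}{s'(s'-s)}\Big].
\label{z}
\end{equation}
Then $z(0)=1$, and $z$ is positive and decreasing for $s\le\sinel$. In the upper
half-plane $-\kappa\pi<\arg z<0$, and on the cut
$\arg z=-\kappa\pi(1-\sinel/s)^\nu$.

Put $j(s')=1-(1-\sinel/s')^\nu$ and
$s_*=\sinel\exp\int_{\sinel}^\infty j(s')\,ds'/s'$. The contour rotation used
for (\ref{Sigma}) gives, in the same sector,
\begin{equation}
z^{1/\kappa}=\frac{\sinel-s}{s_*}\exp\int_{\sinel}^\infty
\frac{j(s')\,ds'}{s'-s}=-\frac{s+O(\log|s|)}{s_*}.
\label{zas}
\end{equation}
At large $|s|$, therefore, $z$ becomes the variable of \cite{BSZ}.

The propagators and the phase-space factors of the new channels are
\begin{equation}
B_n(s)=\frac{z_n}{z_n+z(s)},\qquad
\sigma_n(s)=-\frac{\im z(s)}{z_n},\qquad
z_n=\Big(\frac{|\hat s_n|}{s_*}\Big)^{\kappa}.
\end{equation}
They satisfy $\im B_n=\sigma_n|B_n|^2$ on the cut, and $\im B_n>0$ in the upper
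half-plane. On the physical sheet $|\arg z|\le\kappa\pi<\pi$, so that
\begin{equation}
|\lambda+z|\ge{\rm const}\,(\lambda+|z|)\quad(\lambda>0),\qquad
|\Delta B_n|\le{\rm const}\,\frac{|1-z|}{z_n+|z|},
\label{dB}
\end{equation}
where $\Delta B_n=B_n(s)-B_n(0)$.

The following lemma fixes the couplings. To reproduce a given asymptotic
function, one evaluates its imaginary part at the complex positions $\hat s_n$
of the resonances.

\begin{lemma}
Let $Y$ be analytic in $\cal D$, real for $s<0$, and $\Ot(1)$. For
$|\hat s_n|>s_1$ put
\begin{equation}
w_n[Y]=\frac\kappa\pi\,\log\frac{m_{n+1}^2}{m_n^2}\;\im Y(\hat s_n).
\label{w}
\end{equation}
For each $N$ with $|\hat s_N|>s_1$ there is a real constant $y_N$ such that
\begin{equation}
\sum_{n\ge N}w_n[Y]\,\Delta B_n(s)=Y(s)-y_N+O(|s|^{-\kappa})
\label{duality}
\end{equation}
as $|s|\to\infty$, uniformly on the physical sheet including the edges of the
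cut. Moreover, $w_n=\Ot(1/n)$ and $y_N=\Ot(1)$.
\end{lemma}

\begin{proof}
Regard $Y$ as a function $\widehat Y$ of $\hat z=(-s/s_*)^\kappa$. It is
analytic for large $|\hat z|$ and $|\arg\hat z|<\pi+\kappa\theta$. The point
$\hat s_n$ corresponds to $\hat z=z_ne^{-i\pi}$. Put
$\omega(\lambda)=\im\widehat Y(\lambda e^{-i\pi})/\pi$. By Cauchy's estimate,
$\omega$ and $\lambda\omega'$ are $O(\log^q\lambda)$.

Apply Cauchy's formula with the kernel $1/(\hat z-z)-1/\hat z$ to the region
$|\hat z|>z_N$, $|\arg\hat z|<\pi$. The circle at infinity does not contribute,
and the inner circle gives a constant plus $O(1/z)$. Hence
\begin{equation}
\widehat Y(z)=\int_{z_N}^\infty\frac{d\lambda}{\lambda}\,
\big[\varphi_z(\lambda)-\varphi_1(\lambda)\big]+{\rm const}+O(1/z),\qquad
\varphi_z=\frac{\lambda\,\omega(\lambda)}{\lambda+z}.
\label{cauchy}
\end{equation}
Since $w_n=\omega(z_n)\log(z_{n+1}/z_n)$, the left side of (\ref{duality}) is a
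Riemann sum for this integral in the variable $\log\lambda$. Its step is
$O(1/n)=O(\lambda^{-1/\kappa})$. On each interval the error is at most the step
times the variation of the integrand. By (\ref{dB}), the errors due to
$\varphi_z$ add up to at most
\[
{\rm const}\int_{z_N}^\infty d\lambda\,\lambda^{-1/\kappa}\,
\frac{\log^q(2+\lambda)}{\lambda+|z|}=O(1/|z|),
\]
because $1/\kappa>1$. The errors due to $\varphi_1$ add up to a finite constant.
Finally, (\ref{zas}) and Cauchy's estimate give
$\widehat Y(z(s))=Y(s)+\Ot(|s|^{-1})$. This proves (\ref{duality}), and taking
$s<0$ shows that $y_N$ is real.

The bound on $w_n$ is immediate from (\ref{w}). Comparing (\ref{duality}) for
$N$ and $N+1$ gives $y_{N+1}=y_N-w_NB_N(0)$, and hence the bound on $y_N$.
\end{proof}

\section{The model for the pion form factor}

Resonance $n$ has a real coupling $f_n$ to the current and a coupling
$g_n\in\mathbb R^r$ to the core. With $c_n=f_ng_n$ we form the sums
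\begin{equation}
X=x_0+\sum_nc_n\,\Delta B_n,\qquad
V=\sum_ng_ng_n^T\,\Delta B_n,\qquad
W=\sum_nf_n^2\,\Delta B_n .
\label{sums}
\end{equation}
As in \cite{BKK}, finitely many states, those with $n<N$, are left free. Their
parameters $z_n>0$, $f_n$ and $g_n$ are arbitrary, and a state already contained
in the core is omitted by setting $f_n=g_n=0$.

The tail $n\ge N$ is fixed by QCD. By (C2) and (\ref{input}), the Lemma applies
to $\Pi^\qcd$ and to each component of $Y=\Phi_P^{-1}F_P^\qcd$. We set
\begin{equation}
f_n^2=w_n[\Pi^\qcd],\qquad
c_n=\begin{cases}w_n[Y]+d,&N\le n<2N,\\ w_n[Y],&n\ge2N,\end{cases}
\label{couplings}
\end{equation}
where, with $y_N$ the constant belonging to $Y$,
\begin{equation}
d=\frac{x_0-y_N-\sum_{n<N}c_nB_n(0)}{\sum_{N\le n<2N}B_n(0)} .
\label{d}
\end{equation}
Integrating (\ref{input}) along an arc from the negative axis gives
$\im\Pi^\qcd(\hat s_n)\to(\pi+\theta)R_\infty/(12\pi^2)$. Thus
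$nf_n^2\to R_\infty/(12\pi^2)$. We take $N$ so large that $|\hat s_N|>s_1$ and
$f_n^2>0$ for $n\ge N$. Then $g_n=c_n/f_n$ is real, and $f_n^2$, $|c_n|$ and
$|g_n|^2$ are all $\Ot(1/n)$. By (\ref{dB}), the sums (\ref{sums}) converge
locally uniformly and are $\Ot(1)$ on the physical sheet.

In the channels of the core, the model is
\begin{equation}
\boxed{\;F=\Phi\,(1-V\Sigma)^{-1}X,\qquad
t=t^0+\Phi\,(1-V\Sigma)^{-1}V\,\Phi^T .\;}
\label{model}
\end{equation}
With $u=(1-V\Sigma)^{-1}X$, the form factors of the new channels and the
correlator are
\begin{equation}
F_n=B_n\,(f_n+g_n^T\Sigma u),\qquad \Pi=W+X^T\Sigma u .
\label{model2}
\end{equation}
The remaining elements of $t$ are given in (\ref{dress}) below. For $r=1$ the
pion form factor is simply that of the core multiplied by $X/(1-V\Sigma)$.
The denominator sums the mixing of all resonances through the channels of the
core. To exclude bound states we require
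\begin{equation}
\|V(\sinel)\|\max_{0\le s\le\sinel}\|\Sigma(s)\|<1 .
\label{small}
\end{equation}

\begin{theorem}\label{main}
For any core and any choice of the free parameters satisfying (\ref{small}),
the model has the following properties.
\begin{itemize}
\item[(a)] $F$, $\Pi$ and the correction to $t^0$ in (\ref{model}) are analytic
in the plane cut along $[s_0,\infty)$, real below $s_0$ and continuous up to
the cut. Also $F(0)=\Phi(0)x_0$, so that $F_\pi(0)=1$.
\item[(b)] All three relations (\ref{unit}) hold exactly at all energies.
\item[(c)] Uniformly on the physical sheet, including the timelike axis,
\[
F_P=F_P^\qcd+\Ot(|s|^{-1-\kappa}),\qquad
\Pi=\Pi^\qcd+{\rm const}+O(|s|^{-\kappa}),
\]
with a real constant.
\item[(d)] For every large $n$, the continuation of the form factors through
the cut has a simple pole at $s_n=m_n^2(1-i\gamma)+O(\log n)$. In the channels
of the core
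\begin{equation}
\Res_{s=s_n}F=-\frac{\hat s_n}{\kappa}\,\Phi(s_n)\,c_n+\Ot(n^{-2}).
\label{res}
\end{equation}
\end{itemize}
Moreover:
\begin{itemize}
\item[(e)] If $g_n=0$ for $n<N$, then (\ref{small}) holds for all large $N$.
The differences $F-\Phi x_0$ and $t-t^0$ in (\ref{model}) are then
$\Ot(N^{-\kappa})$, uniformly on every bounded part of the physical sheet
including the cut.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{(a) Analyticity.} We must show that $1-V\Sigma$ is invertible. Suppose
that $u_0=V\Sigma u_0$ and put $\xi=\Sigma u_0$. Then $u_0=V\xi$ and
\begin{equation}
\xi^\dagger V\xi=\overline{u_0^\dagger\Sigma u_0}.
\label{null}
\end{equation}
Let first $\im s>0$, or $s>\sinel$ on the upper edge. The imaginary part of the
left side is $\sum_n|g_n^T\xi|^2\im B_n$, with all $\im B_n>0$. That of the
right side is non-positive. Hence $g_n^T\xi=0$ for all $n$, and $u_0=V\xi=0$.

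For $s\le0$ we have $V\le0$ and $\Sigma\ge0$. Both sides of (\ref{null}) then
vanish, so $\xi=\Sigma u_0=0$ and again $u_0=0$. For $0\le s\le\sinel$ we have
$0\le V(s)\le V(\sinel)$, and (\ref{small}) gives $\|V\Sigma\|<1$. The lower
half-plane follows by reflection. The normalization follows from $V(0)=0$ and
$X(0)=x_0$.

\emph{(b) Unitarity.} Consider the core and the new channels together, with the
uncoupled amplitude $T=t^0\oplus{\rm diag}(B_n)$. Introduce the following
matrices, whose column blocks have sizes $r,r,1$:
\[
\Psi=\begin{pmatrix}\Phi&0&0\\0&B_ng_n^T&B_nf_n\end{pmatrix},\quad
E=\begin{pmatrix}\Sigma&0&0\\0&V&X\\0&X^T&W\end{pmatrix},\quad
C=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}.
\]
The second line of $\Psi$ stands for one row for each $n$. By (C1) and
$\im B_n=\sigma_n|B_n|^2$,
\begin{gather*}
T-\bar T=2iT\sigma\bar T,\qquad
\Psi-\bar\Psi=2iT\sigma\bar\Psi=2i\bar T\sigma\Psi,\\
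E-\bar E=2i\Psi^T\sigma\bar\Psi .
\end{gather*}
The columns of $\sigma^{1/2}\Psi$ are square summable, since
$(f_n^2+|g_n|^2)\im B_n=\Ot(n^{-1-\kappa})$. All channel sums below therefore
converge absolutely. As $\det(1-CE)=\det(1-V\Sigma)\ne0$, we can define
$A=(1-CE)^{-1}$ and
\begin{equation}
\Psi'=\Psi A,\qquad E'=EA,\qquad t=T+\Psi AC\Psi^T .
\label{dress}
\end{equation}
The matrix $AC$ is symmetric, and so is $t$. The resolvent identity gives
\[
A-\bar A=AC(E-\bar E)\bar A=2iAC\Psi^T\sigma\bar\Psi' .
\]
Using it, and $1+EAC=A^T$ in the last line, we obtain
\begin{align*}
\Psi'-\bar\Psi'&=(\Psi-\bar\Psi)\bar A+\Psi(A-\bar A)=2i\,t\sigma\bar\Psi',\\
t-\bar t&=2iT\sigma\bar T+(\Psi'-\bar\Psi')C\bar\Psi^T
+\Psi'C(\Psi-\bar\Psi)^T\\
&=2i\big[T\sigma\bar T+t\sigma(\bar t-\bar T)+(t-T)\sigma\bar T\big]
=2i\,t\sigma\bar t,\\
E'-\bar E'&=(E-\bar E)\bar A+E(A-\bar A)=2i\,\Psi'^{\,T}\sigma\bar\Psi' .
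\end{align*}
The last column of $A$ is $(u,\Sigma u,1)$. Hence the last column of $\Psi'$,
the last diagonal element of $E'$ and the core block of $t$ are the quantities
(\ref{model}) and (\ref{model2}). This proves (\ref{unit}).

\emph{(c) QCD limit.} For fixed $n$, $\Delta B_n=-B_n(0)+O(|s|^{-\kappa})$.
The choice (\ref{d}) therefore cancels all constants in $X$, and the Lemma gives
$X=Y+O(|s|^{-\kappa})$. By (\ref{Sigma}), $V\Sigma=\Ot(|s|^{-1})$. Hence
$u=Y+O(|s|^{-\kappa})$ and
$F_P=\Phi_Pu=F_P^\qcd+\Ot(|s|^{-1-\kappa})$. Likewise
$\Pi=W+\Ot(|s|^{-1})$, and the Lemma applies to $W$.

\emph{(d) Poles.} The sums (\ref{sums}) continue meromorphically together with
$z$. Put $p=-s_*z^{1/\kappa}$. By (\ref{zas}) and Cauchy's estimate,
$p=s+O(\log n)$ and $dp/ds=1+\Ot(1/n)$ in a disc $|s-\hat s_n|<\epsilon n$
with small fixed $\epsilon$. Thus $p$ is a local coordinate, in which
$B_j^{-1}=1-(p/\hat s_j)^\kappa$ for $j\ge N$.

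Consider the disc in $p$ around $\hat s_n$ whose radius is half the spacing of
the $\hat s_j$. There $|B_j|\le{\rm const}\;n/|j-n|$ for $n/2\le j\le2n$,
$j\neq n$. For all other $j\ne n$ the second bound (\ref{dB}) remains valid,
because $|z|/z_j$ stays away from $1$. Consequently
\[
V'=V-g_ng_n^TB_n,\qquad X'=X-c_nB_n
\]
are analytic and $\Ot(1)$ in this disc. By (\ref{Sigma}),
$U=(1-V'\Sigma)^{-1}=1+\Ot(1/n)$. The equation $u=V\Sigma u+X$ reads
$u=U(X'+g_nF_n)$. Substituting it into (\ref{model2}) gives
\[
F_n=\frac{f_n+g_n^T\Sigma UX'}{B_n^{-1}-g_n^T\Sigma Ug_n}
=\frac{f_n\,[1+\Ot(1/n)]}{-\kappa\,(p-\hat s_n)/\hat s_n+\Ot(n^{-2})} .
\]
By Rouch\'e's theorem the denominator has exactly one zero in the disc, at
$p=\hat s_n+\Ot(1/n)$. The corresponding point is $s_n=\hat s_n+O(\log n)$.
Cauchy's estimate for the derivative of the error term shows that the residue of
$F_n$ is $-(\hat s_n/\kappa)f_n[1+\Ot(1/n)]\ne0$. Equation (\ref{res}) now
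follows from $F=\Phi U(X'+g_nF_n)$.

\emph{(e) Low energies.} Since $y_N=\Ot(1)$ and $B_n(0)\to1$, we have
$d=\Ot(1/N)$. The bounds $|c_n|,|g_n|^2=\Ot(1/n)$ are thus uniform in $N$. On a
bounded set, (\ref{dB}) gives $\Delta B_n=O(n^{-\kappa})$. Hence $X-x_0$ and
$V$ are $\Ot(N^{-\kappa})$, while $\Phi$ and $\Sigma$ are bounded and
independent of $N$. Both assertions follow.
\end{proof}

We note three consequences.

First, let the core satisfy (\ref{pure}). Then it drops out of (\ref{res}), and
the residues are fixed by QCD alone:
\begin{equation}
\Res_{s=s_n}F_\pi
=\frac{\im\big[Q^2F_\pi^\qcd\big]_{s=\hat s_n}}{\pi n}+\Ot(n^{-2})
=\frac{32\pi^2f_\pi^2}{9\,\kappa\,n\log^2n}\,\big(1+o(1)\big).
\label{reslaw}
\end{equation}
The last form uses $\alpha_s\simeq4\pi/(9\log Q^2)$. In particular, all
sufficiently high poles are present in $F_\pi$ itself.

Second, (c) implies $sF_\pi\to0$ in every direction. Cauchy's theorem then gives
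\begin{equation}
\frac1\pi\int_{4m_\pi^2}^\infty\frac{ds}{s}\,\im F_\pi=1,\qquad
\int_{4m_\pi^2}^\infty ds\,\im F_\pi=0 .
\end{equation}
The second sum rule fails for any form factor with a pure $1/s$ tail, and it is
far from being saturated by existing data \cite{RSB}. Here it holds together
with exact unitarity.

Third, by (e) the model can describe any finite set of data in the channels of
the core as well as the core does. More precisely, the infimum of $\chi^2$ over
the model is not larger than the $\chi^2$ of the core. At a moderate $N$ the
tower does shift the low-energy amplitudes, and the parameters of the core
should then be refitted.

\section{Kaon form factors}

We write $F_{K^+}=F^{(0)}+F^{(1)}$ and $F_{K^0}=F^{(0)}-F^{(1)}$, where the
superscript is the isospin. In both sectors $\sigma_K=v_K^3/(24\pi)$ and
$F^{(I)}(0)=1/2$. The leading-twist contributions of the light and strange
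quarks are \cite{ERBL}
\begin{equation}
F_{u,s}^\qcd=\frac{8\pi\alpha_sf_K^2}{Q^2}
\Big[\big(1\mp a_1+a_2\mp\dots\big)^2+O(\alpha_s)\Big],
\end{equation}
where the moments of the kaon refer to the momentum fraction of the strange
quark.

In the isovector sector we take $r=2$ and $P=\{\pi\pi,K\bar K\}$, with
$F_P^\qcd=(F_\pi^\qcd,\frac12F_u^\qcd)$. A single $\rho$ tower then gives both
QCD limits within one unitary $S$ matrix.

In the isoscalar sector we take $r=1$, $\sinel=9m_\pi^2$ and two towers with
common $\alpha'$ and $\gamma$. They enter the same sums (\ref{sums}) and
therefore mix with each other. The $\omega$ tower is assigned $F_u^\qcd/6$ and
the part of $\Pi^\qcd$ with $R_\infty=1/6$. The $\phi$ tower is assigned
$F_s^\qcd/3$ and $R_\infty=1/3$. The Lemma applies to each tower separately,
and a term $d$ in one of them cancels the total constant. The proofs of
(a)--(c) and (e) are unchanged. The proof of (d) holds with a smaller disc,
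provided $\alpha'(m_\phi^2-m_\omega^2)$ is not an integer.

It follows that $F_{K^+}(0)=1$, $F_{K^0}(0)=0$ and, up to
$\Ot(|s|^{-1-\kappa})$,
\begin{equation}
F_{K^+}=\tfrac23F_u^\qcd+\tfrac13F_s^\qcd,\qquad
F_{K^0}=\tfrac13\big(F_s^\qcd-F_u^\qcd\big).
\end{equation}
In particular, $F_{K^+}/F_\pi\to f_K^2/f_\pi^2$. For $a_1\neq0$, the leading
behaviour of the neutral-to-charged ratio is
\begin{equation}
\frac{F_{K^0}}{F_{K^+}}\simeq\frac43\,a_1(Q^2)\propto\alpha_s(Q^2)^{32/81},
\end{equation}
also at timelike $s$. The finite Breit-Wigner sums used for kaons in \cite{BKK}
cannot produce this fractional power of the logarithm.

By isospin symmetry, the form factor of $\tau\to K^-K^0\nu_\tau$ is
$-2F^{(1)}$ \cite{BKK}. It is therefore also given by (\ref{model}), with the
same denominator as $F_\pi$.

\section{Conclusions}

Resonances with equidistant squared masses and widths proportional to the masses
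are incompatible with finite-channel unitarity and polynomial boundedness.
With infinitely many multihadron channels this spectrum is realized
asymptotically by (\ref{model}). The resulting pion and kaon form factors are
analytic, normalized and exactly unitary. Together with $R$, they approach the
perturbative expressions in every direction of the physical sheet. The model
thus adds widths, unitarity and the timelike limit to the Regge construction of
\cite{RAB}. It adds the infinite spectrum and the QCD limits to any
finite-channel model satisfying (C1)--(C3).

Several things remain to be done. We have not fitted data, nor verified
(C1)--(C3) for the published fits of \cite{Chan}. The scale at which the
perturbative regime begins depends on the free parameters and is not predicted.
The power corrections are not matched to higher twists. Crossing symmetry of
the scattering amplitudes is not imposed, and the new channels are not resolved
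into momentum distributions. A comparison with precise data would also require
isospin-breaking effects such as $\rho$--$\omega$ mixing.

\end{document}
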